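\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Sk}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rank}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1:} }{\hfill$\Box$\par\medskip}

\title{Representation Theory of Chern-Simons Observables\\ without Finiteness or Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

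\begin{document}
\maketitle

\begin{abstract}
Alekseev and Schomerus proved that the moduli algebra of a surface has a unique irreducible $*$-representation if the quantum symmetry has finitely many irreducible representations and an invertible $S$-matrix. We remove both assumptions. For every finitely generated unitary ribbon category we classify the primitive ideals of the moduli $C^*$-algebra, in any genus and with any marked points. They are labeled by a flat connection for a compact group, one of finitely many sectors, and a projective representation. If all twists are roots of unity, this lists the irreducible unitary representations. Otherwise, in genus at least two, no nonzero quotient is of type I. Without transparent objects the moduli algebra is a matrix algebra over a simple noncommutative torus. An example shows that finite generation cannot be dropped.
\end{abstract}

\tableofcontents

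\section{Introduction}

Combinatorial quantization \cite{FR,AGS,BR} assigns an algebra of observables, the moduli algebra, to a quantum symmetry and a surface with colored marked points. The main theorem of Alekseev and Schomerus \cite{AS} states that this algebra has exactly one irreducible $*$-representation, which acts on the space of conformal blocks. The symmetry is taken to be semisimple with positive quantum dimensions. Two more assumptions are made: there are finitely many irreducible representations, and the $S$-matrix is invertible. They exclude infinite compact groups, abelian Chern-Simons theory at irrational level, and all theories that combine these with a modular one.

In this paper we solve the classification problem without these two assumptions. We only ask that the category of representations of the symmetry be finitely generated.

Part I fixes the setting, and Section 4 states the results and compares them with earlier work. Sections 5--8 contain the classification. In Section 9 we show that uniqueness of the representation, and innerness of the mapping class group action, each force the assumptions of \cite{AS}. Section 10 treats the remaining hypotheses. Semisimplicity and positivity can be removed as well, but finite generation cannot.

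\part{Background Review}

\section{Quantum Symmetries}

\subsection{Unitary ribbon categories}

We describe the symmetry by a \emph{unitary ribbon category} $\C$. This is a rigid $C^*$-tensor category with simple unit, direct sums, subobjects and a unitary braiding, equipped with its canonical twist. Except in Section 10, $\C$ is \emph{finitely generated}: every simple object occurs in a tensor power of one object $Q$. We take $Q$ self-conjugate and containing $\one$.

Let $d_Y$ be the quantum dimension, $\mu_{Y,Z}$ the monodromy (double braiding), and $S_{YZ}$ the trace of $\mu_{Y,Z}$. For simple $Y$, the map $\chi_Y(Z)=S_{YZ}/d_Y$ is a character of the fusion algebra. By unitarity $|\chi_Y(Z)|\le d_Z$, with equality iff $\mu_{Y,Z}$ is a scalar. We have $\chi_Y(Z)=d_Z$ iff $\mu_{Y,Z}=1$, and then $Y$ is said to \emph{centralize} $Z$. An object is \emph{transparent} if it centralizes every object. Thus, for simple $Y$,
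\begin{equation}\label{strict}
|\chi_Y(Q)|<d_Q\quad\text{unless $Y$ is transparent.}
\end{equation}
For simple $Z$ we have
\begin{equation}\label{Sprod}
S_{Z,\bar Y\ot Y'}=\overline{S_{ZY}}\,S_{ZY'}/d_Z .
\end{equation}
Hence three conditions on simple $Y,Z$ are equivalent: $\mu_{Y,Z}$ is a scalar, $Z$ centralizes $Y\ot\bar Y$, and $Y$ centralizes $Z\ot\bar Z$.

We use the theorem of Longo and Roberts \cite{LR} that a category with a unitary braiding is amenable (see also \cite[Theorem 3.5]{NY}). It says that the operator $N_Z$ of fusion with $Z$ on $\ell^2(\Irr\C)$ has norm $d_Z$.

\subsection{Transparent and invertible objects}

By \cite{DR}, the transparent objects form the category $\Rep(K,z)$. Here $K$ is a compact group and $z\in K$ is central with $z^2=1$. The element $z$ acts as $+1$ on bosons and as $-1$ on fermions.

M\"uger \cite{Mu} constructs a unitary ribbon category $\D$ by enlarging the morphism spaces of $\C$ and adding subobjects. The group $K$ acts on the enlarged spaces and preserves all structures. The invariants are the morphisms of $\C$. A transparent boson $V$ becomes a multiple of $\one$, with $\D(\one,V)=V$. The group $K$ permutes $\Irr\D$ with finite orbits.

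The transparent simple objects of $\D$ form a group $T$. It is $\{\one\}$ if $z=1$, and $\{\one,f\}$ otherwise, where $f$ has twist $-1$. Tensoring with $f$ changes the sign of the twist, so $f$ never occurs in $Y\ot\bar Y$ for simple $Y$.

Let $P$ be the group of invertible objects of $\D$. Let $U$ be the universal grading group of $\D$, divided by the degrees of $T$. The subcategory $\F$ of degree zero is generated by $T$ and the objects $Y\ot\bar Y$ with $Y$ simple. The monodromy of $\lambda\in P$ with an object of degree $u$ is a phase $b(\lambda,u)$. This gives a homomorphism $b:P\to\hat U$ to the Pontryagin dual, with kernel $T$. We put
\[
A=\hat U/b(P),\qquad r=\rk U .
\]
By Section 5, $P$ and $U$ are finitely generated. So $K$ acts on them through a finite group.

\section{The Moduli Algebra}

\subsection{Definition}

Let $\Sigma$ be a closed connected oriented surface of genus $g$, with fundamental group $\pi$. The morphisms of its skein category $\Sk$ are $\C$-colored ribbon graphs in $\Sigma\times[0,1]$ modulo local relations. Reflection of the interval is an involution. Every object is isomorphic to a single base point colored by an object of $\C$. The \emph{moduli algebra} for marked points colored by $I_1,\dots,I_m$ is
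\[
\M=\Sk(X,X),\qquad X=I_1\ot\dots\ot I_m .
\]
For modular $\C$ this is the algebra of \cite{AS}. The general definition is the one of factorization homology \cite{BBJ,Co}. (The central relations used in \cite{AS} lose track of the colors when $K\ne1$.)

A representation $\HH$ of $\Sk$ is a $*$-functor to Hilbert spaces. Every morphism is a linear combination of products of morphisms of $\C$ and unitary braids. It is therefore bounded, uniformly in $\HH$. Let $C^*(\M)$ be the completion of $\M$ for the resulting seminorm. Its representations are called the \emph{unitary representations} of $\M$.

This is the notion of admissibility of \cite{PV}. Without it, $\C=\Rep SU(2)$ would also produce flat $SL(2,\mathbb R)$-connections. We shall see that the condition is automatic when $\C$ is finite or $K=1$.

One representation always exists, namely the skein module of a handlebody:
\begin{equation}\label{hb}
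\HH_0(X)=\bigoplus_{J_1,\dots,J_g\in\Irr\C}\C(\one,\,X\ot J_1\ot\bar J_1\ot\dots\ot J_g\ot\bar J_g).
\end{equation}
This is the space $W^0_g$ of \cite{AS}. Its scalar product is obtained by doubling the handlebody and projecting to the trivial color in each handle. The summands are orthogonal and positive definite, whether or not $\C$ is modular.

\subsection{The graph algebra and flatness}

Remove a disk from $\Sigma$. The remaining surface $\Sigma^\circ$ is a disk with $2g$ bands, and its skein category $\LL$ is the categorical form of the graph algebra. We keep the base point near the boundary. One has \cite{Co,GJS}
\begin{equation}\label{bands}
\LL(X,X')=\bigoplus_{Z\in(\Irr\C)^{2g}}\C(X,X'\ot[Z]),
\end{equation}
where the $i$-th band carries $Z_i$ and $[Z]$ is the tensor product of the $4g$ ends. Projection to the trivial colors is positive and faithful \cite{AGS}, so $\LL$ has a $C^*$-norm. Adding a vertical $Y$-line next to the boundary defines an operation $x\mapsto x\ot1_Y$.

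The $Z$-colored loop $c^Z$ around the hole is central in $\LL$. Let $\epsilon_Z$ be the difference of two $Z$-colored cups that pass on opposite sides of the hole. The morphisms $\epsilon_Q$ generate the kernel of $\LL\to\Sk$, and
\begin{equation}\label{slide}
\epsilon_Z^*\epsilon_Z=2d_Z-c^Z-c^{\bar Z}.
\end{equation}
So in a representation with $c^Z=d_Z$, the $Z$-lines slide over the hole. A representation of $\LL$ is \emph{flat} if this holds for all $Z$. The flat representations are those of $\Sk$.

Suppose that $c^Q$ generates a finite-dimensional subalgebra of $\LL(X,X)$, and let $p$ be its spectral projection at $d_Q$. By (\ref{slide}), $p$ annihilates the kernel of $\LL\to\Sk$, and $1-p$ lies in this kernel. Hence
\begin{equation}\label{corner}
\M=p\,\LL(X,X).
\end{equation}
If $\C$ is finite, it follows that $\M$ is a finite-dimensional $C^*$-algebra and equals $C^*(\M)$.

\subsection{Noncommutative tori}

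Let $\mathbb C_\tau[\Gamma]$ be a twisted group $*$-algebra of an abelian group. Its center is spanned by the radical of the commutator pairing. The quotient by a $*$-character of the center is simple and has a unique $C^*$-norm. Its completion is simple and has a unique trace \cite{Sl}. The group $\hat\Gamma$ permutes these characters transitively.

For $\Gamma=\mathbb Z^k$ we call $\mathbb C_\tau[\Gamma]$ a \emph{noncommutative torus of dimension $k$}. For $k=0$ it is $\mathbb C$.

\section{Summary of Results}

\subsection{Classification}

A flat connection $\rho\in\Hom(\pi,K)$ turns $P$, $U$, $A$ and the duals $\hat P,\hat U$ into local systems on $\Sigma$. The pairing $b$ defines two numbers,
\[
\kappa_1=\big|\ker\big(H^1(\Sigma;U)\to H^1(\Sigma;\hat P)\big)\big|,\qquad
\kappa_2=\big|\ker\big(H^2(\Sigma;P)\to H^2(\Sigma;\hat U)\big)\big| .
\]
In Section 7 we attach to $\rho$ a class $o(\rho)\in H^2(\Sigma;A)$ and a set $\W_\rho$ of \emph{sectors}. The sectors are the kernels of the irreducible flat representations of a $\rho$-twisted graph algebra. We write $B_W(X)$ for the algebra of endomorphisms of $X$ modulo the sector $W$.

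\begin{theo}\label{Tsec} {\em (Sectors)}
The numbers $\kappa_1,\kappa_2$ are finite.
\begin{enumerate}
\item[(i)] The set $\W_\rho$ is nonempty iff $o(\rho)=0$. It then has exactly $\kappa_1\kappa_2$ elements if $z=1$, and at most that many otherwise.
\item[(ii)] Each nonzero $B_W(X)$ is a matrix algebra over a simple noncommutative torus of dimension $\rk H_1(\Sigma;U)$.
\end{enumerate}
\end{theo}

Let $K_{\rho,W}\subset K$ be the stabilizer of the pair $(\rho,W)$. Let $K^{\rm in}_{\rho,W}$ be the subgroup that acts on the completion of $B_W(X)$ by inner automorphisms. It has finite index, and the implementing unitaries form a projective representation of it with finitely many irreducible types. We say that these types \emph{occur}.

\begin{theo}\label{Tprim} {\em (Primitive ideals of the moduli algebra)}
The primitive ideals of $C^*(\M)$ are in bijection with the $K$-conjugacy classes of triples $(\rho,W,\sigma)$. Here $\rho\in\Hom(\pi,K)$, $W\in\W_\rho$ with $B_W(X)\ne0$, and $\sigma$ is an irreducible projective representation of $K^{\rm in}_{\rho,W}$ that occurs. Every primitive ideal is maximal.
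\end{theo}

\begin{theo}\label{Trep} {\em (Representations of the moduli algebra)}
\begin{enumerate}
\item[(i)] Suppose that all twists of $\C$ are roots of unity. Every $\rho$ has exactly one sector if $z=1$, and one or two otherwise. We have $B_W(X)=\End W(X)$ for a finite-dimensional space $W(X)$. The irreducible unitary representations of $\M$ are the nonzero spaces
\[
\Hom_{K_{\rho,W}}\big(\sigma,W(X)\big),
\]
one for each conjugacy class of triples.
\item[(ii)] Suppose that some twist is not a root of unity and that $g\ge2$. Then $\M$ has no nonzero finite-dimensional unitary representation, and no nonzero quotient of $C^*(\M)$ is of type I.
\end{enumerate}
\end{theo}

In case (ii), Glimm's theorem \cite{Gl} rules out a Borel parametrization of the irreducible representations. Theorem \ref{Tprim} is the classification that remains possible.

\begin{theo}\label{Tnd} {\em (No transparent objects)}
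Let $K=1$. Then $\M\neq0$ iff $\HH_0(X)\ne0$. In that case $\M$ is a matrix algebra over a simple noncommutative torus of dimension $2gr$, and it acts faithfully and irreducibly on $\HH_0(X)$. Every $*$-representation of $\M$ is unitary, and $C^*(\M)$ is simple with a unique trace.
\end{theo}

The case $r=0$ of Theorem \ref{Tnd} is the theorem of \cite{AS}.

As an example with both $K\ne1$ and $r>0$, let $\D$ be the category of $\mathbb Z$-graded spaces with an irrational braiding, and let $K=\mathbb Z_2$ act by reflection. This is abelian Chern-Simons theory with charge conjugation gauged. For $\rho\ne1$ we have $H^2(\Sigma;A)=0$ and $\kappa_1=\kappa_2=2$. So there are four sectors, with tori of dimension $2g-2$. For $\rho=1$ there is one sector, with a torus of dimension $2g$.

\subsection{The mapping class group}

\begin{theo}\label{Tmcg} {\em (Converse statements)}
Let $g\ge1$ and $m=0$. The algebra $C^*(\M)$ is simple iff $K=1$. The following are equivalent: (a) $\C$ is modular, that is, finite with $K=1$; (b) $\M$ has a unique irreducible unitary representation; (c) the mapping class group acts on $C^*(\M)$ by inner automorphisms.
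\end{theo}

\subsection{Comparison to other approaches}

The modular case was recast in terms of factorization homology in \cite{AKZ}. Faitg \cite{Fa} extended the construction of \cite{AS} to finite-dimensional factorizable Hopf algebras that need not be semisimple. Graph algebras of unrestricted quantum groups at roots of unity are studied in \cite{BFR}. These are different from the categories considered here.

For finite $\C$ with transparent objects, skein categories are studied in \cite{Th,Gu,We}. The idea that transparent objects spread the theory over a space of flat connections is familiar from Crane-Yetter theory. The closest result we know is Kinnear's \cite{Ki}: for quantum groups at roots of unity, a surface carries an invertible sheaf of categories on the character stack. Theorem \ref{Trep}(i) is a unitary counterpart. By Theorem \ref{Tsec} this picture changes when $r>0$, since a flat connection may then carry several sectors.

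Hataishi \cite{Ha} constructed $C^*$-algebraic factorization homology for unitary braided categories. We know of no earlier classification of its ideals or representations for general infinite $\C$. Among our tools, the encircling of a band by a loop is the usual killing argument of skein theory, and Section 8 follows Mackey's method.

\part{Representation Theory of the Moduli Algebra}

We first show that $\D$ is finite up to invertible objects. We then restrict the graph algebra to a flat $K$-connection and prove that a group built from $P$ and $U$ permutes its sectors transitively. The moduli algebra is recovered by taking $K$-invariants.

\section{The Symmetry Category}

The following statement is auxiliary. We include a proof to keep the paper self-contained.

\begin{prop}\label{Pfin} {\em (Finiteness up to invertible objects)}
\begin{enumerate}
\item[(a)] $\F$ is a fusion category. A simple object centralizes $\F$ iff it is invertible.
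\item[(b)] The degree map $P\to U$ has finite kernel and cokernel. The map $U\to\hat P$ defined by $b$ is injective.
\item[(c)] If $z=1$, the following sequence is exact:
\[
1\to P\xrightarrow{\ (\deg,\,b)\ }U\times\hat U\to\hat P\to1,\qquad (u,\alpha)\mapsto b(\cdot,u)\,(\alpha\circ\deg)^{-1}.
\]
\item[(d)] We have $r=0$ iff all twists of $\C$ are roots of unity.
\end{enumerate}
\end{prop}

\begin{pf}
We work in $\D$. If $f$ exists, we replace $Q$ by $Q\ot(\one\oplus f)$ in this proof. A simple $Y$ centralizes $\F$ iff $Y\ot\bar Y$ is transparent, that is, iff $Y\ot\bar Y=\one$. This is the second part of (a).

\emph{A gap.} We claim that for some $\varepsilon>0$, every simple $Y$ with $\chi_Y(Q)>(1-\varepsilon)d_Q$ is invertible. Put $\theta=\|\mu_{Q,Y}-1\|$. A simple summand $Y'$ of $Q\ot Y$ satisfies $d_Y\le d_Qd_{Y'}$. So nonzero projections in $\End(Q\ot Y)$ have normalized trace at least $d_Q^{-2}$, and
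\[
\theta^2\le2d_Q^2\big(1-\chi_Y(Q)/d_Q\big)<2d_Q^2\varepsilon .
\]
Let $Z$ be a simple summand of $Y\ot\bar Y$, so that $Y\subset Z\ot Y$. The $Q$-loop around $Z\ot Y$ restricts to $\chi_Y(Q)$ on $Y$. It differs in norm by at most $d_Q\theta$ from the $Q$-loop around $Z$ alone. Hence $|\chi_Y(Q)-\chi_Z(Q)|\le d_Q\theta$.

For small $\varepsilon$, (\ref{strict}) now shows that $Z$ is none of the finitely many non-transparent summands of $Q\ot Q$. Also $Z\ne f$. Frobenius reciprocity gives $\End(Q\ot Y)=\End(Q)\ot1_Y$. Thus $Y$ has scalar monodromy with each simple summand of $Q$. So $Y\ot\bar Y$ is transparent, and $Y$ is invertible.

\emph{Proof of (a).} Let $w_n(Y)$ be the multiplicity of $Y$ in $Q^{\ot n}$, multiplied by $d_Y/d_Q^n$. This is a probability measure on $\Irr\D$. For simple $Z$,
\[
\sum_Yw_n(Y)\chi_Y(Z)=d_Z\big(\chi_Z(Q)/d_Q\big)^n .
\]
By (\ref{strict}) the limit $\varphi(Z)$ is $1$ for $Z\in T$ and $0$ otherwise. Let $v_Z$ be the standard basis of $\ell^2(\Irr\D)$ and put $v_T=\sum_{t\in T}v_t$. For polynomials $h$ we obtain
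\begin{equation}\label{lim}
\lim_n\sum_Yw_n(Y)\chi_Y(Z)\,h(\chi_Y(Q))=\langle h(N_Q)v_Z,v_T\rangle .
\end{equation}
By uniform approximation this holds for all continuous $h$ on $[-d_Q,d_Q]$.

Choose $h\ge0$ supported in $((1-\varepsilon)d_Q,d_Q]$, with $h(d_Q)>0$ and $\varepsilon<1$. Only invertible $Y$ then contribute to (\ref{lim}), and they satisfy $\chi_Y(Z)=d_Z$ for $Z\in\F$. So the vector $h(N_Q)v_T$ has coefficient $s\,d_Z$ at each $Z\in\Irr\F$, where
\[
s=\langle h(N_Q)v_\one,v_T\rangle=|T|\,\langle h(N_Q)v_\one,v_\one\rangle .
\]
The last equality uses $N_QN_t=N_Q$ for $t\in T$ and $h(0)=0$. The matrix $N_Q$ is symmetric with nonnegative entries and has norm $d_Q$, so $h(N_Q)\ne0$. The vector $v_\one$ is cyclic for the commuting operators $N_Z$, hence separating. Therefore $s>0$, and $\dim\F=\sum_{Z\in\Irr\F}d_Z^2<\infty$.

\emph{Proof of (b).} The kernel of $P\to U$ lies in $\F$, so it is finite. Put
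\[
R=(\dim\F)^{-1}\sum_{Z\in\Irr\F}d_ZZ .
\]
Since $RZ=d_ZR$ for $Z\in\F$, the number $\chi_Y(R)$ is $1$ for invertible $Y$ and $0$ for all other simple $Y$. By (\ref{Sprod}), the number of invertible summands of $\bar Y\ot Y'$ is therefore
\begin{equation}\label{count}
(\dim\F)^{-1}\sum_{Z\in\Irr\F}\overline{S_{ZY}}\,S_{ZY'} .
\end{equation}
This is positive if $\chi_Y$ and $\chi_{Y'}$ agree on $\F$. The fusion algebra of $\F$ has finitely many characters, so $P\to U$ has finite cokernel. Since $U$ is finitely generated, so is $P$.

Let $Z$ be a simple object that centralizes $P$. Then
\[
\varphi(RZ)=\lim_n\sum_{Y\in P}w_n(Y)\,d_Z=d_Z\,\varphi(R)>0 .
\]
So $RZ$ contains a transparent object, and $\deg Z=0$.

\emph{Proof of (c).} Let $P_0=P\cap\F$. The pairing $b$ embeds $P_0$ into the dual of $U/\deg P$. Suppose that a simple object $Y'$ centralizes $P_0$. Multiply (\ref{count}) by $d_Y$ and sum over $Y\in\Irr\F$. Only the terms with $Z\in P_0$ survive, and the result is $|P_0|\,d_{Y'}>0$. Hence $\deg Y'\in\deg P$, and the pairing of $P_0$ with $U/\deg P$ is perfect.

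A character of $P$ now agrees on $P_0$ with some $b(\cdot,u)$, and the quotient factors through $\deg$. This proves surjectivity. Let $(u,\alpha)$ be in the kernel. Then $u\in\deg P$, so modulo the image of $P$ we may take $u=0$. Then $\alpha$ vanishes on $\deg P$, so $\alpha\in b(P_0)$.

\emph{Proof of (d).} Each graded component of $\D$ is finite by (a). If $r=0$, then $\D$ is a fusion category and Vafa's theorem \cite{Va} applies. Conversely, if all twists are roots of unity, so are the values of $b$. Then the finitely generated group $P/T\subset\hat U$ is torsion, and $r=0$ by (b).
\end{pf}

\section{The Graph Algebra over a Flat Connection}

\subsection{Holonomies of transparent objects}

Let $\tilde\LL$ be the skein category of $\Sigma^\circ$ in which coupons from $\D$ are allowed in the central disk, but may not enter the bands. Its morphisms are given by (\ref{bands}) with $\D(X,X'\ot[Z])$ on the right. The group $K$ acts on the coupons, and $\tilde\LL^K=\LL$.

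The closed diagrams with transparent colors on all bands span a central subalgebra $\mathcal O$. To identify it, immerse $\Sigma^\circ$ in the plane so that the two bands of each handle cross once. Given $\rho\in K^{2g}$, insert $\rho_i$ into the $i$-th band and evaluate the planar diagram in super Hilbert spaces. This is a $*$-character of $\mathcal O$. By the Peter-Weyl theorem, $\mathcal O$ becomes the algebra of representative functions on $K^{2g}$, with $K$ acting by conjugation.

The boundary curve has $4g$ crossings, so fermions contribute no sign to it. For transparent $V$, the loop $c^V$ is therefore the trace in $V$ of the holonomy of $\rho$ around the hole. In an irreducible flat representation of $\tilde\LL$, the algebra $\mathcal O$ thus acts by evaluation at some $\rho\in\Hom(\pi,K)$.

Fix such a $\rho$. Let $\LL_\rho$ be the quotient of $\tilde\LL$ in which $\mathcal O$ is evaluated at $\rho$, with the objects of $\D$ added as summands. In $\LL_\rho$ a coupon may be moved through the $i$-th band, at the cost of applying $\rho_i$ to it. So all lines may be colored by objects of $\D$. The holonomy around the hole is trivial, so the central loops $c^Z$ are defined for $Z\in\D$, formula (\ref{slide}) holds, and $c^t=1$ for $t\in T$.

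\subsection{Positivity and stable ideals}

The diagrams in $\tilde\LL(X,X')$ with transparent colors on all bands span $\mathcal O\ot\D(X,X')$. Projecting onto them and evaluating at $\rho$ gives a map $\omega:\LL_\rho(X,X')\to\D(X,X')$.

\begin{lemma}\label{Lstable} {\em (Stable ideals)}
For $x\ne0$ the morphism $\omega(x^*x)$ is positive and nonzero. The only proper ideal of $\LL_\rho$ that is stable under all maps $x\mapsto x\ot1_Y$ is zero.
\end{lemma}

\begin{pf}
Move projections through the bands and evaluate transparent lines at $\rho$. This writes $x$ as a sum of diagrams with coupons $x_J$, whose bands carry objects $J_i$ from a fixed set of representatives of $\Irr\D/T$. In $x^*x$ a band carries $\bar J_i\ot J_i'$. The projection onto the transparent part of this object is zero unless $J_i=J_i'$. In that case it is a cap followed by a cup, divided by $d_{J_i}$. Hence
\[
\omega(x^*x)=\sum_J\Big(\prod_id_{J_i}\Big)^{-1}x_J^*x_J ,
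\]
which proves the first claim.

Let $\Phi_i$ encircle the $i$-th band with a $Q$-loop and divide by $d_Q$. The loop can be pulled out to the boundary of (an arc across the band)$\times[0,1]$. So $d_Q\Phi_i(y)$ is the partial trace over $Q$ of $h^{-1}(y\ot1_Q)h$, where the braid $h$ carries $Q$ along that arc. It follows that $\Phi_i$ preserves stable ideals.

On a diagram with color $Z\in\Irr\C$ on the $i$-th band, $\Phi_i$ acts by $\chi_Z(Q)/d_Q$. This equals $1$ only for transparent $Z$. So for each $y$, the element $\omega(y)$ is obtained by applying a polynomial in the $\Phi_i$ to $y$. A stable ideal containing $x\ne0$ therefore contains $\omega(x^*x)$ and its trace, which is a nonzero multiple of $1_\one$. By stability it contains every identity.
\end{pf}

In particular, the GNS construction gives $\LL_\rho$ a $C^*$-norm. For a nonzero representation $\HH$ of $\LL_\rho$ put $\HH_Y(x)=\HH(x\ot1_Y)$. The common kernel of these representations is a proper stable ideal. Hence
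\begin{equation}\label{faith}
\bigoplus_{Y\in\Irr\D}\HH_Y\quad\text{is faithful on }\LL_\rho .
\end{equation}

\section{Sectors}

\subsection{Grading and boundary holonomy}

The degrees of the colors on the bands grade $\LL_\rho$ by the group of twisted chains
\[
\Gamma=H_1(\Sigma^\circ,pt;U)=U^{2g}.
\]
The homogeneous components are finite-dimensional by Proposition \ref{Pfin}. Let $\partial:\Gamma\to U$ be the boundary map. A morphism $X\to X'$ of degree $\delta$ between homogeneous objects has $\partial\delta=\deg X'-\deg X$. The loop $c^Z$ has degree $j(\deg Z)$ for a homomorphism $j:U\to\Gamma$, and $H_1(\Sigma;U)=\ker\partial/j(U)$.

\begin{lemma}\label{Lgr} {\em (Graded algebras)}
Let $B$ be a unital $*$-algebra with a $C^*$-norm. Suppose that it is graded by an abelian group, with $B_\delta^*=B_{-\delta}$ and $\dim B_0<\infty$. Then $B$ is a finite direct sum of algebras $\Mat_n(\mathbb C_\tau[\Gamma'])$ with homogeneous matrix units. Here $\Gamma'$ is the group of degrees in $qBq$, for a minimal projection $q\in B_0$.
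\end{lemma}

\begin{pf}
Write $1$ as a sum of minimal projections $q_i\in B_0$. If $0\ne x\in q_iB_\delta q_k$, then $x^*x$ and $xx^*$ are positive multiples of $q_k$ and $q_i$. This provides the matrix units. It also shows that each nonzero $qB_\delta q$ is spanned by one unitary of $qBq$.
\end{pf}

The loop $e=c^R$ is a central projection of degree zero. It is not zero. To see this, take the partial trace of $c^Z$ on the object $Q^{\ot n}$ and divide by $d_Q^n$. For simple $Z$ this gives $(\chi_Z(Q)/d_Q)^nc^Z$. As $n\to\infty$, the corresponding expression for $e$ tends to $|T|/\dim\F$.

For $Z$ of degree $u$, the element $RZ/d_Z$ of the fusion algebra depends only on $u$. So $e\,c^Z=d_Z\beta_u$, where $u\mapsto\beta_u$ is a representation of $U$ by central unitaries of $e\LL_\rho$.

Let $\mathcal P$ be the set of kernels of irreducible representations of $e\LL_\rho$. On each of them the $\beta_u$ define a character $\beta\in\hat U$. The irreducible flat representations are those with $e=1$ and $\beta=1$. Their kernels are the \emph{sectors}, and they form the set $\W_\rho\subset\mathcal P$. We put $B_W(X)=\LL_\rho(X,X)/W$.

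\subsection{A transitive action}

For $\eta\in\hat\Gamma$ and $Y\in P$, define
\[
\HH^{\eta,Y}(x)=\eta(\deg x)\,\HH(x\ot1_Y)
\]
on homogeneous $x$. A loop passes through the invertible line $Y$ at the cost of a monodromy factor. So, with a suitable orientation of the boundary, this operation preserves $e=1$ and acts on $\beta$ by
\begin{equation}\label{beta}
\beta\mapsto\beta\cdot(\eta\circ j)\cdot b(Y).
\end{equation}
We obtain an action of the locally compact group $\G=\hat\Gamma\times P$ on $\mathcal P$, with $P$ discrete.

\begin{lemma}\label{Ltr} {\em (Transitivity)}
The group $\G$ acts transitively on $\mathcal P$.
\end{lemma}

\begin{pf}
Let $\HH,\HH'$ be irreducible representations of $e\LL_\rho$, and choose $X$ with $\HH'(X)\ne0$. By Lemma \ref{Lgr}, $\HH'$ is supported on one summand $\Mat_n(\mathbb C_\tau[\Gamma'])$ of $e\LL_\rho(X,X)$. By (\ref{faith}), some $\HH_Y$ is nonzero on this summand.

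In $\HH$, the lines colored by $\F$ slide over the hole by (\ref{slide}). So $e\ot1_Y$ becomes an $R$-loop around $Y$, and $\HH_Y(e)=\chi_Y(R)$. It follows that $Y$ is invertible and that $\HH_Y$ is irreducible.

By Section 3.3, a twist by some $\eta\in\hat\Gamma$ makes the kernels of $\HH_Y$ and $\HH'$ agree on $\LL_\rho(X,X)$. The kernel of an irreducible representation is determined by any object on which the representation is nonzero.
\end{pf}

Some elements of $\G$ act by conjugation. For $\lambda\in P^{2g}$, run $\lambda_i$ through the $i$-th band and fuse the $4g$ ends into one invertible object $\partial\lambda$. This gives a unitary $\one\to\partial\lambda$. Adding the line $X$ and braiding gives unitaries $u(\lambda):X\to X\ot\partial\lambda$ of degree $\deg\lambda$. When we lift the lines of $u(\lambda)$ through a homogeneous diagram $x$, each crossing contributes a monodromy factor. Hence
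\begin{equation}\label{conj}
u(\lambda)\,x=\langle\lambda,\deg x\rangle\,(x\ot1_{\partial\lambda})\,u(\lambda).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the intersection pairing of chains that end at two adjacent boundary points, evaluated with $b$.

By Poincar\'e-Lefschetz duality, intersection identifies chains with cochains for any coefficients, naturally in the coefficients. The character $\langle\lambda,\cdot\rangle$ is $b$ applied to the cochain dual to $\lambda$. The intersection pairing is skew-symmetric when one of the two chains is a cycle.

By (\ref{conj}), the element $(\langle\lambda,\cdot\rangle,\partial\lambda)\in\G$ acts trivially on $\mathcal P$. So does $(\alpha\circ\partial,\one)$ for $\alpha\in\hat U$, since it is implemented by the unitary $\alpha(\deg X)$ on homogeneous objects $X$. Let $I\subset\G$ be the subgroup generated by these elements.

\begin{lemma}\label{Lst} {\em (The stabilizer)}
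The stabilizer of a point of $\mathcal P$ contains the closure $\bar I$. If $z=1$, it equals $\bar I$.
\end{lemma}

\begin{pf}
The stabilizer meets the open subgroup $\hat\Gamma$ in the annihilator of the radical of $\tau$. So it is closed, and it contains $\bar I$.

Let $z=1$. Suppose that $\G$ multiplies the value of a central unitary of $e\LL_\rho$ by a character. We call this character a weight. The weights form a group and are trivial on the stabilizer. By Pontryagin duality, it suffices to show that every character $(\delta,\chi)\in\Gamma\times\hat P$ of $\G$ that is trivial on $I$ is a weight.

By (\ref{beta}), $\beta_u$ has weight $(j(u),b(\cdot,u))$. Multiplying by such a weight and using Proposition \ref{Pfin}(c), we may assume that $\chi=\alpha\circ\deg$ with $\alpha\in\hat U$. Triviality on $I$ means that $\partial\delta=0$ and
\[
\langle\lambda,\delta\rangle\,\alpha(\partial\deg\lambda)=1\qquad\text{for all }\lambda\in P^{2g}.
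\]
By skew-symmetry, this says that the $U$-valued cochain dual to $\delta$ and the $\hat U$-valued cochain $\alpha\circ\partial$ have the same image among $\hat P$-valued cochains. Apply Proposition \ref{Pfin}(c) on each band. We get $\nu\in P^{2g}$ with
\[
\deg\nu=\delta,\qquad\langle\nu,\cdot\rangle=\alpha\circ\partial .
\]
The element $(\alpha\circ\partial,\partial\nu)$ lies in $I$, so it preserves $\beta$. Since $\partial\circ j=0$, we have $b(\partial\nu)=1$, and hence $\partial\nu=\one$.

By (\ref{conj}), the unitaries $v_X=u(\nu)\,\alpha(\deg X)^{-1}$ are central. They have degree $\delta$ and satisfy $v_X\ot1_Y=\alpha(\deg Y)\,v_{X\ot Y}$. So their weight is $(\delta,\alpha\circ\deg)$.
\end{pf}

\subsection{Counting the sectors}

\begin{pf}[Proof of Theorem \ref{Tsec}]
Pass to a finite cover of $\Sigma$ on which the local systems are trivial. There $H^1(U)\to H^1(\hat P)$ is injective by Proposition \ref{Pfin}(b). By transfer, the kernel that defines $\kappa_1$ is torsion, hence finite.

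The groups $H^2$ are coinvariants. If $b(Y)$ vanishes in the coinvariants, then the product of the translates of $Y$ under the finite monodromy group lies in $T$. So the class of $Y$ is torsion, and $\kappa_2$ is finite.

(i) We have $H^2(\Sigma;\hat U)=\hat U/\{\eta\circ j\}$. By (\ref{beta}) and Lemma \ref{Ltr}, the values of $\beta$ on $\mathcal P$ fill exactly one coset of $b(P)\cdot\{\eta\circ j\}$. This coset is the class $o(\rho)\in H^2(\Sigma;A)$. It vanishes iff a sector exists. In that case $\W_\rho$ is a single orbit of
\[
\G_0=\{(\eta,Y):(\eta\circ j)\,b(Y)=1\}.
\]
By Lemma \ref{Lst}, it remains to compute the order of $\G_0/\bar I$.

Send $(\eta,Y)$ to the class of $Y$ in $P/\partial(P^{2g})=H^2(\Sigma;P)$. The image has order $\kappa_2$. The kernel is the quotient of $H^1(\Sigma;\hat U)$ by the closure of the image of $H_1(\Sigma;P)$. Its dual consists of the classes in $H_1(\Sigma;U)$ that pair trivially with $H_1(\Sigma;P)$. By Poincar\'e duality there are $\kappa_1$ of them.

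(ii) The algebra $B_W(X)$ is the quotient of a summand $\Mat_n(\mathbb C_\tau[\Gamma'])$ of $e\LL_\rho(X,X)$ by a central character. So it is simple. A minimal projection of degree zero is supported on a homogeneous summand of $X$, so $\Gamma'\subset\ker\partial$. For $\partial\lambda=\one$, the unitary $u(\lambda)$ commutes with all elements of degree zero. So $\deg\lambda\in\Gamma'$, and $\Gamma'$ has finite index in $\ker\partial$ by Proposition \ref{Pfin}(b).

The radical of $\tau$ contains $j(U)$, because the $\beta_u$ are central. By (\ref{conj}) it pairs trivially with all $P$-cycles. So it contains $j(U)$ with index at most $\kappa_1$.

Now grade $B_W(X)$ by the torsion-free quotient of $\Gamma/j(U)$. The part of degree zero is finite-dimensional. By Lemma \ref{Lgr}, $B_W(X)$ is a matrix algebra over a twisted group algebra of a lattice. Its rank is that of $\Gamma'/j(U)$, which is $\rk H_1(\Sigma;U)$.
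\end{pf}

\section{The Moduli Algebra and its Representations}

\subsection{The action of the stabilizer}

Let $K_\rho$ be the centralizer of $\rho$ in $K$, and let $X\in\C$.

\begin{lemma}\label{Lin} {\em (Inner automorphisms)}
A subgroup of finite index in $K_\rho$ acts on $e\LL_\rho(X,X)$ by conjugation with unitaries of degree zero.
\end{lemma}

\begin{pf}
Let $K'\subset K_\rho$ be the subgroup that acts trivially on $P$, on $U$, and on the center of the part of degree zero. It has finite index. Consider a summand $\Mat_n(\mathbb C_\tau[\Gamma'])$, with matrix units that extend those of the part of degree zero. After conjugation with a unitary of degree zero, an element $k\in K'$ fixes the matrix units. It then acts on the entries by a character $\xi_k$ of $\Gamma'$. The map $k\mapsto\xi_k$ is a homomorphism, and we must show that its image is finite.

Let $\gamma$ be a loop in $\Sigma^\circ$ and let $\lambda\in P$ be fixed by $h=\rho(\gamma)$. Choose an object of $\C$ that contains $\lambda$ with multiplicity $l\geq1$. Then $h$ and $k$ act on the isotypic endomorphism algebra $\Mat_l(\mathbb C)$. Let $w$ be a unitary in this algebra that implements $h$. The line along $\gamma$, closed with the coupon $w^*$, is $l$ times a unitary $\lambda$-loop.

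Since $k$ commutes with $h$, we have $k(w)=\zeta w$ for a scalar $\zeta$. Taking determinants gives $\zeta^l=1$. The $\lambda$-loop commutes with all elements of degree zero, so $\xi_k$ takes the value $\zeta^{-1}$ on its degree. By transfer from a finite cover, the degrees of finitely many such loops generate a subgroup of finite index in $\ker\partial$. So there are only finitely many characters $\xi_k$.
\end{pf}

\subsection{Proof of the classification}

\begin{pf}[Proof of Theorem \ref{Tprim}]
Let $\mathcal B$ be the completion of $\tilde\LL(X,X)$ with respect to the flat representations of $\tilde\LL$. For a morphism $y$ of $\tilde\LL$, the $K$-average of $y^*y$ is a sum of terms $y_i^*y_i$ with $y_i$ in $\LL$. The $y_i$ are the components of $y$ along the transparent bosons. So every flat representation of $\LL$ induces to a flat representation of $\tilde\LL$ that contains it. Hence $C^*(\M)=\mathcal B^K$.

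The algebra $C(\Hom(\pi,K))$ maps equivariantly to the center of $\mathcal B$. By Theorem \ref{Tsec}, the fiber $\mathcal B_\rho$ has finitely many primitive ideals, all maximal. It is therefore the direct sum of the completions $\mathcal B_W$ of the algebras $B_W(X)$.

An irreducible representation of $\mathcal B^K$ determines one orbit $K\rho$, since the invariant functions are central. The restriction of $\mathcal B$ to this orbit is the algebra induced from the $K_\rho$-algebra $\mathcal B_\rho$ \cite{Ec}. Its invariants are
\[
\mathcal B_\rho^{K_\rho}=\bigoplus_{W\in\W_\rho/K_\rho}\mathcal B_W^{K_{\rho,W}} .
\]

Fix $W$ with $\mathcal B_W\ne0$. By Lemma \ref{Lin}, the normal subgroup $K^{\rm in}_{\rho,W}$ has finite index. Its implementing unitaries span a finite-dimensional algebra $\bigoplus_\sigma\End(\sigma)$, with central projections $q_\sigma$. Write
\[
q_\sigma\mathcal B_Wq_\sigma=\End(\sigma)\ot\mathcal B_\sigma .
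\]
Each $\mathcal B_\sigma$ is isomorphic to a corner of $\mathcal B_W$, so it is simple. The invariants of $K^{\rm in}_{\rho,W}$ are $\bigoplus_\sigma\mathcal B_\sigma$, and the finite group $K_{\rho,W}/K^{\rm in}_{\rho,W}$ permutes these summands.

Suppose that $k\in K_{\rho,W}$ fixes $\sigma$ and is inner on $\mathcal B_\sigma$. Then it acts on $q_\sigma\mathcal B_Wq_\sigma$ by conjugation with a unitary $v$. By simplicity we can write $1=\sum x_iq_\sigma x_i^*$. The unitary $\sum k(x_i)\,v\,x_i^*$ then implements $k$ on $\mathcal B_W$, so $k\in K^{\rm in}_{\rho,W}$.

Thus the stabilizer of $\sigma$ in the finite quotient group acts on $\mathcal B_\sigma$ by outer automorphisms. By Kishimoto's theorem \cite{Kis} the crossed product is simple. The fixed point algebra is a corner of it, so it is simple too. We conclude that $\mathcal B_W^{K_{\rho,W}}$ is a direct sum of simple algebras, one for each orbit of types $\sigma$.
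\end{pf}

\begin{pf}[Proof of Theorem \ref{Trep}]
(i) By Proposition \ref{Pfin}, $U$ is finite and $b(P)=\hat U$. So $A=0$, and sectors exist for every $\rho$. Every $\eta\in\hat\Gamma$ has the form $\langle\lambda,\cdot\rangle$. Modulo $I$, every element of $\G_0$ is therefore $(1,Y)$ with $Y\in T$. So there are at most $|T|$ sectors.

The tori have dimension zero, so each nonzero $B_W(X)$ is a matrix algebra and all its automorphisms are inner. In the last proof we then have $\mathcal B_\sigma=\End\Hom_{K_{\rho,W}}(\sigma,W(X))$.

(ii) Here $r>0$. The Euler characteristic gives $\rk H_1(\Sigma;U)\ge(2g-2)r>0$. So each nonzero $\mathcal B_W$ is simple and infinite-dimensional. Nonzero corners of it are infinite-dimensional, and so are their fixed point algebras under finite groups. Hence every primitive quotient of $C^*(\M)$ is simple, unital and infinite-dimensional. Such an algebra is not of type I.
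\end{pf}

\begin{pf}[Proof of Theorem \ref{Tnd}]
For $K=1$ we have $\LL_\rho=\LL$, and the local systems are trivial. The maps $U\to\hat P$ and $P\to\hat U$ are injective, so $\kappa_1=\kappa_2=1$. There is at most one sector.

The representation (\ref{hb}) is irreducible. Indeed, the $Q$-loops along the $g$ meridians act on the summands of $\HH_0(\one)$ by $\chi_{J_i}(Q)$. By (\ref{strict}), their common eigenspace for $d_Q$ is spanned by the empty diagram. This vector is cyclic, since every graph in the handlebody can be pushed into a collar. So the only sector is $W=\ker\HH_0$.

Since $j=0$, the loop $c^Q$ has degree zero, and (\ref{corner}) applies. The irreducible representations of $\LL$ separate points, and those that are nonzero on $p$ are flat. Hence $\M=B_W(X)$. The remaining claims follow from Theorem \ref{Tsec}(ii) and Section 3.3.
\end{pf}

\section{The Action of the Mapping Class Group}

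\begin{pf}[Proof of Theorem \ref{Tmcg}]
Let $\gamma$ be a meridian of the handlebody, and let $\gamma'$ be its image under the Dehn twist along a dual curve.

Suppose that $V\ne\one$ is simple and transparent. The $V$-loops along $\gamma$ and $\gamma'$ are central in $\M$. In $\HH_0(\one)$ the first acts as $d_V$. The second maps the empty diagram to a nonzero vector orthogonal to it. So the center of $C^*(\M)$ is nontrivial and is moved by the Dehn twist. Thus $C^*(\M)$ is not simple, and (b) and (c) fail.

If $K=1$, then $C^*(\M)$ is simple by Theorem \ref{Tnd}. If also $r=0$, it is a matrix algebra, and (a), (b), (c) all hold.

Finally let $K=1$ and $r>0$. Then $C^*(\M)$ is separable and not of type I, so (b) fails \cite{Gl}. Choose $\lambda\in P$ of infinite order. The $\lambda$-loops $u,u'$ along $\gamma,\gamma'$ are homogeneous unitaries whose degrees differ by an element of infinite order. Suppose that $vu=u'v$ with $v\in C^*(\M)$. The trace $2$-norms of the homogeneous components of $v$ are square summable, and they are invariant under translation by that element. So $v=0$, and (c) fails.
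\end{pf}

\section{Comments}

\subsection{Truncation}

Semisimplicity and positivity need not be assumed. Let $\C$ be an additive complex ribbon category with finite-dimensional morphism spaces and $\End(\one)=\mathbb C$. Suppose that it has an antilinear involution under which reflected ribbon graphs evaluate to adjoints. Its skein category then has an involution as before.

\begin{prop} {\em (Unitarity forces truncation)}
Let $\HH$ be a nonzero representation of $\Sk$. Then the quotient of $\C$ by its negligible morphisms is unitary, after adding subobjects, and $\HH$ factors through the skein category of this quotient.
\end{prop}

\begin{pf}
Let $\mathcal J$ consist of the morphisms $x$ of $\C$ such that $x\ot1_Z$, placed in a disk, acts as zero for all $Z$. This is a proper tensor ideal, stable under the involution. In $\C/\mathcal J$, the equation $x^*x=0$ implies $x=0$. So $\C/\mathcal J$ is a $C^*$-category \cite{Mu}. Its trace pairing is nondegenerate, so $\mathcal J$ is the ideal of negligible morphisms. After an isotopy, a ribbon graph with a coupon $x\in\mathcal J$ factors through some $x\ot1_Z$. It therefore acts as zero.
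\end{pf}

If such a category is finitely generated, then either its skein category has no nonzero representation, or the results of Section 4 apply to its truncation.

\subsection{Finite generation cannot be dropped}

One would like Theorem \ref{Tnd}, or at least the simplicity of $C^*(\M)$, to hold for all categories without transparent objects. This is false.

\begin{prop} {\em (A counterexample)}
There is a unitary ribbon category with countably many simple objects and $K=1$ such that, for $m=0$ and every $g\ge1$, neither $\M$ nor $C^*(\M)$ is simple.
\end{prop}

\begin{pf}
Let $G$ be the profinite group of sequences $(x_i,y_i)_{i\ge0}$, $(t_k)_{k\ge1}$ over $\mathbb F_2$. The coordinates $x$ and $y$ add, and
\[
t''_k=t_k+t'_k+x_ky'_k+x_{k-1}y'_{k-1}.
\]
Put $\psi_i=x_iy_i'+x_i'y_i$. The commutator of two elements has $t_k=\psi_k+\psi_{k-1}$. So the finitely supported sequences form a dense normal subgroup $\Delta$, all of whose elements have finite conjugacy classes in $G$.

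Let $\C$ be the category of finite-dimensional $\Delta$-graded Hilbert spaces with a compatible continuous unitary action of $G$, braided as for a quantum double. A transparent object has trivial degree, since it centralizes $\Rep G$. The group $\Delta$, and hence $G$, acts trivially on it. So $K=1$.

Let $G_n$ be the finite quotient of $G$ given by the coordinates of index at most $n$. Let $\Delta_n\subset\Delta$ be defined by $x_i=y_i=0$ for $i\ge n$ and $t_k=0$ for $k>n$. Let $\C_n$ consist of the objects with degrees in $\Delta_n$ on which $G$ acts through $G_n$. Then $\C=\bigcup\C_n$, and $\C_n$ is a full ribbon subcategory of the category of the quantum double of $G_n$.

The state space of this double on $\Sigma$ consists of the invariant functions on $\Hom(\pi,G_n)$. Loops colored by $\Rep G_n$ act on it by multiplication \cite{DW}. Let $a_s,b_s$ be the holonomies along a standard basis of $\pi$. On a flat connection, the sum $\Psi=\sum_s\psi_i(a_s,b_s)$ is independent of $i\le n$. Let $q\in\M$ be the indicator function of $\Psi=1$, written with $i=0$. It is a projection and a polynomial in the loops colored by the characters $(-1)^{x_0}$ and $(-1)^{y_0}$.

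For every $n$ there is a flat $G_n$-connection with $\Psi=1$. Take all $x_i=1$ in $a_1$, all $y_i=1$ in $b_1$, and all other coordinates zero. So for every $n$ there is a vector state of a representation of the skein category of $\C_n$ with value $1$ on $q$. A limit point of these states shows that $q\ne0$ in $C^*(\M)$.

On the other hand, a vector of $\HH_0(\one)$ is colored by some $\C_n$. As a function on $\Hom(\pi,G_n)$, it is supported where the holonomies along the meridians lie in $\Delta_n$. There $\psi_n(a_s,b_s)=0$ for all $s$, so $\Psi=0$. Hence $q$ acts as zero in the nonzero representation $\HH_0(\one)$.
\end{pf}

\subsection{Open problems}

Two questions are not settled here. When $z\ne1$ and $r>0$, Theorem \ref{Tsec} gives a transitive group action on the sectors and a bound for their number, but not the exact number. The obstacle is that the chain $\nu$ in Lemma \ref{Lst} may have boundary $f$.

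Also, when $\C$ is infinite and has transparent objects, or is not unitary, $\M$ can have $*$-representations that do not extend to the skein category. The characters given by flat $SL(2,\mathbb R)$-connections are the simplest examples. Our arguments do not classify such representations.

\end{document}
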